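# Convergence Analysis of the $n$-Link Chain to the Inextensible String

Claude

*Autonomous unpublished manuscript*

**Abstract.** The inextensible string is classically obtained from a pendulum with $n$ links by letting $n\to\infty$. For nonlinear motions, this limit has been justified only without gravity, for a short time, for specially prepared chains, and without a rate. We prove it with arbitrary gravity, on every time interval on which the string is regular and its tension at the point of suspension is positive. The initial data of the chain need only converge in the energy norm, so kinks and small thermal vibrations are allowed. The error is bounded by a constant times the initial error plus $O(n^{-2})$, or plus $O(n^{-1})$ in the lowest regularity class of the well-posedness theory of Iguchi and Takayama. The links may be rigid rods, ropes with impacts or, with an additional compliance error, stiff springs. We also treat closed chains, chains with two fixed ends, and a fully discrete scheme with no coupling of the step sizes. Two examples show that the order is optimal and that convergence can fail under compression.

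## 1. Introduction

The inextensible string is one of the oldest models of continuum mechanics. D. Bernoulli and Euler found its small oscillations by studying a pendulum with finitely many weights and letting their number grow; see [16]. The nonlinear equation is much harder. The tension is a Lagrange multiplier for a non-convex constraint, depends nonlocally on the motion, and vanishes at a free end. With gravity it may become negative, and the equation then changes type.

Reeken [11] constructed solutions close to equilibrium for an infinite string. Preston [10] proved local well-posedness for a finite string without gravity. Şengül and Vorotnikov [12] obtained global Young measure solutions. Iguchi and Takayama [7, 8] proved local well-posedness for the finite string with gravity, under a positivity condition on the tension.

Computations usually replace the string by a chain of masses and links, as in studies of falling chains [15] and spinning loops [17]. The refinement tests in [17] are consistent with second-order accuracy. Chains of stiff springs are another natural approximation. For a stiff thread, a modified limit equation arises if finite energy remains in the stretching vibrations [4].

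The closest convergence result is that of Preston [10], who constructs the string as a limit of chains by compactness. His proof propagates a discrete energy containing four difference quotients of the chain. It applies for a short time, to chains with uniformly smooth data, and gives no rate. It uses an odd reflection through the fixed end, which gravity destroys. The proofs in [7, 8] do not pass through chains. To our knowledge, the convergence of the heavy chain to the heavy string has therefore remained open. In [9], Preston also discusses whether negative tension in the chain should persist in the limit.

We prove the following results, where $h$ is the length of a link.

- **The hanging chain (Theorem 2.1).** If the string is regular and has positive tension at its fixed end, then *every* motion of the chain satisfies
$$\text{error at time }t\ \le\ C\,(\text{initial error}+h^2)$$
in the energy norm, with $C$ independent of $n$. In the lowest regularity class of [8], $h^2$ is replaced by $h$. Nothing is assumed about the sign or size of the forces in the chain.
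- **Other boundary conditions (Theorem 2.2).** The same estimate holds for closed chains and for chains with two fixed ends.
- **Time discretization (Theorem 2.3).** The midpoint scheme with time step $k$ is solvable and converges at the rate $k^2+h^2$, with no relation between $k$ and $h$.
- **Sharpness (Section 3).** The order $h^2$ cannot be improved. An upright chain with vanishing initial velocity can collapse immediately, although the upright string is an equilibrium.

The main difficulty is that the energy does not control the forces in the links uniformly in $n$. We remove these forces from the error estimate by constructing a comparison velocity. It is the velocity that the chain would have, in its actual configuration, if each link turned with the angular velocity of the string. The link forces do no work on this field. Differentiating it in time costs one difference quotient, but the resulting term has a skew-symmetric coefficient and cancels to leading order.

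The framework is the relative energy method of Dafermos [2] and DiPerna [3]. When the angular velocity is constant in space and time, our functional is of the type used in the energy–momentum method [13]. Dumas and Sueur [5] exploit the rotational structure of a unit-length constraint to prove weak–strong uniqueness for the Landau–Lifshitz equation. Comparison with a constructed profile is a standard device for difference schemes [14]. Chen, Wang and Xie [1] combine it with a skew-symmetric cancellation for a unit-length constraint. The arguments in [1, 14] need pointwise bounds obtained from inverse inequalities, which are unavailable for our data.

Section 2 describes the models and proves the three theorems. Section 3 contains the two examples, and Section 4 the conclusions.

## 2. Main theoretical results

Let $d\ge2$, and let $g\in\mathbb R^d$ be constant. The position $y(t,s)\in\mathbb R^d$ and the tension $\sigma(t,s)$ of the hanging string satisfy
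$$
y_{tt}=(\sigma y_s)_s+g,\qquad |y_s|=1,\qquad \sigma(t,0)=0,\qquad y(t,1)=0, \tag{2.1}
$$
for $0<s<1$. We write $\tau=y_s$. As in [7, 8], we use the weighted norms
$$
\|f\|_{X^m}^2=\sum_{l=0}^m\int_0^1 s^{(2l-m)_+}|\partial_s^lf|^2\,ds .
$$
By Hardy's inequality, they are equivalent to the norms in [10].

**Definition 2.1.** Let $m\ge4$. A solution of (2.1) on $[0,T]$ is *of class $m$* if $\partial_t^jy\in L^\infty(0,T;X^{m-j})$ for $0\le j\le3$. It is *taut* if $\sigma(t,1)>0$ for all $t\in[0,T]$.

Such solutions exist by [8, Theorem 1.1], where gravity is normalized. Let $m\ge4$, and take data in $X^m\times X^{m-1}$ with $|\tau|=1$ and $\tau\cdot\tau_t=0$. Assume that $\sigma(0,s)\ge cs$ with $c>0$, and that the compatibility conditions $\partial_t^jy(0,1)=0$ hold for $j\le m-1$. Then there is a taut solution of class $m$ on some interval $[0,T]$. Our proofs use this result only in Example 3.1.

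### 2.1. The chain and its equations of motion

Set
$$
h=\frac1{n+\frac12},\qquad s_i=\Big(i-\frac12\Big)h,\qquad r_i=ih .
$$
The chain has $n$ equal masses at $x_1,\dots,x_n$ and is suspended at $x_{n+1}=0$. Mass $i$ has the label $s_i$, and link $i$ has the label $r_i$. Thus $s_{n+1}=1$, while the free end of the string lies at $r_0=0$. This placement gives second-order consistency at both ends. The convention $h=1/n$ differs from it by rescaling length and time by factors $1+O(1/n)$.

Functions on the masses are extended by $z_{n+1}=0$, and functions on the links by $N_0=0$. Define
$$
(Dz)_i=\frac{z_{i+1}-z_i}{h},\qquad (D^-N)_i=\frac{N_i-N_{i-1}}h,\qquad \langle f,z\rangle=h\sum_{i=1}^nf_i\cdot z_i,
$$
and $\|z\|^2=\langle z,z\rangle$. Products of grid functions are taken pointwise. Summation by parts gives
$$
\langle D^-N,z\rangle=-\langle N,Dz\rangle. \tag{2.2}
$$

With $v=\dot x$ and $q=Dx$, the $n$-pendulum is the system
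$$
\dot v=D^-(\lambda q)+g,\qquad |q_i|=1, \tag{2.3}
$$
where the $\lambda_i$ are Lagrange multipliers. Its configuration space is compact, so its solutions are global. Our proof uses only three properties of (2.3).

**Definition 2.2.** Let $\delta\ge0$. A *$\delta$-motion* is a Lipschitz path $x$ whose velocity $v$ is right-continuous and of bounded variation, together with a measurable stored energy $W(t)\ge0$, such that:

1. $dv=D^-(q\,d\Lambda)+g\,dt$ for some finite signed measures $d\Lambda_i$;
2. $\|(|q|-1)_+\|^2\le\delta W$;
3. the energy $H=\frac12\|v\|^2-\langle g,x\rangle+W$ satisfies $H(t)\le H(0)$.

**Remark 2.1.** Solutions of (2.3) are $0$-motions, with $W=0$ and $d\Lambda=\lambda\,dt$. So are motions of masses joined by ropes, where $|q_i|\le1$, under any impact law that creates no energy. Springs with a potential $U(|q_i|)\ge(|q_i|-1)_+^2/\delta$ give $\delta$-motions with $W=h\sum_iU(|q_i|)$.

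### 2.2. Notation and preliminary estimates

Throughout, $c$ and $C$ denote positive constants that depend only on the string solution, $g$ and $T$. The angular velocity of the string is the skew-symmetric matrix
$$
A=\tau_t\otimes\tau-\tau\otimes\tau_t .
$$
Since $|\tau|=1$,
$$
\tau_t=A\tau,\qquad \tau_{tt}=(A_t+A^2)\tau. \tag{2.4}
$$
We write $y_h=(y(t,s_i))_i$, and we let $\tau_h,\sigma_h,A_h$ be the values of $\tau,\sigma,A$ at the points $r_i$.

**Lemma 2.1 (Bounds for the string).** *A taut solution of class $4$ satisfies*
$$
|A|^2+|A_t|\le Cs^{-1/2},\qquad |A_s|\le Cs^{-1},\qquad cs\le\sigma\le Cs,\qquad |\sigma_t|\le Cs. \tag{2.5}
$$

*Proof.* We use
$$
|f(s)|\le|f(1)|+\Big(\int_s^1\xi^{-2a}\,d\xi\Big)^{1/2}\Big(\int_0^1\xi^{2a}|f'|^2\,d\xi\Big)^{1/2}.
$$
Take $a=1$ for $\tau_s$ and $\tau_{tt}$, $a=\frac12$ for $\tau_t$, and $a=\frac32$ for $\tau_{ts}$. This gives
$$
|\tau_s|+|\tau_{tt}|\le Cs^{-1/2},\qquad |\tau_t|\le C(1+|\log s|)^{1/2}\le Cs^{-1/4},\qquad |\tau_{ts}|\le Cs^{-1}.
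$$
The bounds on $A$ follow.

Equation (2.1) gives $\sigma_s=\tau\cdot(y_{tt}-g)$. This is bounded, because $X^2\subset H^1$. Differentiating in time and using (2.1) again,
$$
\sigma_{st}=\sigma\,\tau_t\cdot\tau_s+\tau\cdot y_{ttt}.
$$
The first term is bounded. The second is bounded in $L^2$, and its $s$-derivative $\tau_s\cdot y_{ttt}-3\tau_t\cdot\tau_{tt}$ is bounded in $L^1$. Hence $\sigma_{st}$ is bounded. Since $\sigma(t,0)=0$, we obtain $|\sigma|+|\sigma_t|\le Cs$.

For the lower bound, note that
$$
\sigma_{ss}=|\tau_s|^2\sigma-|\tau_t|^2,\qquad \sigma_s(t,1)=-g\cdot\tau(t,1). \tag{2.6}
$$
At fixed $t$, let $\varphi''=|\tau_s|^2\varphi$ with $\varphi(0)=0$ and $\varphi'(0)=1$. Then $s\le\varphi\le Cs$, since $\tau_s$ is bounded in $L^2$. Moreover,
$$
\sigma_s\varphi-\sigma\varphi'=-\int_0^s|\tau_t|^2\varphi\le0. \tag{2.7}
$$
Thus $\sigma/\varphi$ is nonincreasing, and $\sigma(t,s)\ge\sigma(t,1)\varphi(s)/\varphi(1)\ge cs$. $\square$

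**Remark 2.2.** By (2.6) and (2.7) at $s=1$, the string is taut whenever it leaves its point of suspension in a direction below the horizontal. If $g=0$, every moving string is taut.

**Lemma 2.2 (Consistency).** *Let $p\in\{1,2\}$ and let $y$ be of class $2p+2$. Define*
$$
\rho=Dy_h-\tau_h,\qquad R=D^-(\sigma_h\tau_h)+g-\ddot y_h .
$$
*Then $\|r\rho\|+\|r\dot\rho\|+\|r\ddot\rho\|+\|R\|\le Ch^p$.*

*Proof.* On an interval $I$ of length $h$, the mean of a function $f$ differs from its midpoint value by at most $Ch^{p-1/2}\|\partial_s^pf\|_{L^2(I)}$.

By (2.1), $R_i$ is this difference for $f=y_{tt}$ on $[r_{i-1},r_i]$. This includes $i=1$, because $\sigma(t,0)=0$. Similarly, $\partial_t^j\rho_i$ is this difference for $f=\partial_t^jy_s$ on $[s_i,s_{i+1}]$, where $r_i\le2s$. Therefore
$$
\|R\|\le Ch^p\|\partial_s^py_{tt}\|_{L^2},\qquad \|r\,\partial_t^j\rho\|\le Ch^p\|s\,\partial_s^{p+1}\partial_t^jy\|_{L^2}.
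$$
These norms are bounded for $j\le2$, since $\partial_t^jy\in L^\infty(0,T;X^{2p})$. $\square$

**Lemma 2.3 (Discrete Hardy inequality).** *If $z_{n+1}=0$, then $\|z\|\le2\|rDz\|$.*

*Proof.* We have
$$
\|z\|^2=\sum_{i=1}^nr_i\big(|z_i|^2-|z_{i+1}|^2\big)\le h\sum_{i=1}^nr_i|Dz_i|\big(|z_i|+|z_{i+1}|\big)\le2\|rDz\|\,\|z\|. \qquad\square
$$

**Lemma 2.4 (Skew-symmetric cancellation).** *Let $\Omega_1,\dots,\Omega_n$ be skew-symmetric matrices with $r_i|D\Omega_i|\le K$ for $i<n$. Suppose that $z_{n+1}=u_{n+1}=0$ and $Dz=\Omega Du+f$. Then*
$$
\|z-\Omega u\|\le2\big(K\|u\|+\|rf\|\big),\qquad |\langle z,u\rangle|\le2\big(K\|u\|+\|rf\|\big)\|u\|.
$$

*Proof.* Put $\Omega_{n+1}=\Omega_n$ and $\zeta=z-\Omega u$. Then
$$
D\zeta_i=f_i-(D\Omega_i)u_{i+1}, \tag{2.8}
$$
and Lemma 2.3 gives the first bound. The second follows because $\langle z,u\rangle=\langle\zeta,u\rangle$. $\square$

### 2.3. The convergence theorems

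Let $e=q-\tau_h$. We measure the error by
$$
E^2=\|v-\dot y_h\|^2+\|r^{1/2}e\|^2+\big\langle r,(1-|q|^2)_+\big\rangle+W. \tag{2.9}
$$
The last two terms vanish for the $n$-pendulum.

**Theorem 2.1.** *Let $p\in\{1,2\}$, and let $y$ be a taut solution of class $2p+2$ on $[0,T]$. There are $\delta_0>0$ and $C$ such that, for all $n\ge1$ and $0\le\delta\le\delta_0$, every $\delta$-motion on $[0,T]$ satisfies*
$$
E(t)+\|x(t)-y_h(t)\|\le C\big(E(0)+h^p+\sqrt\delta\big),\qquad 0\le t\le T. \tag{2.10}
$$
*The same bound holds for the error in the impulses,*
$$
\max_i\Big|\int_{(0,t]}q_i\,d\Lambda_i-\int_0^t(\sigma\tau)(t',r_i)\,dt'\Big| .
$$
*In particular, the $n$-pendulum with $q(0)=\tau_h(0)$ and $\dot q(0)=\dot\tau_h(0)$ converges at the rate $n^{-p}$.*

The condition $E(0)\to0$ allows $o(n)$ links to point in arbitrary directions. It gives no uniform bound on the discrete curvature, angular velocity or tension.

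*Proof.* Define the comparison velocity $w$ and the relative velocity $u$ by
$$
Dw=A_hq,\qquad w_{n+1}=0,\qquad u=v-w. \tag{2.11}
$$
The function $w$ is Lipschitz in time. By (2.4), $D(w-\dot y_h)=A_he-\dot\rho$. Lemmas 2.1–2.3 give
$$
\|w-\dot y_h\|\le C\big(\|r^{1/2}e\|+h^p\big). \tag{2.12}
$$
We estimate the relative energy
$$
F=\tfrac12\|u\|^2+W+P,\qquad P=\langle\sigma_h,\,1-q\cdot\tau_h\rangle .
$$

*The kinetic part.* Since $A_h$ is skew-symmetric, $q_i\cdot Dw_i=0$. When we test the equation of motion with $w$ and use (2.2), the measures $d\Lambda_i$ therefore drop out. Hence $\langle v,w\rangle$ is Lipschitz, with derivative $\langle g,w\rangle+\langle v,\dot w\rangle$. From
$$
\tfrac12\|u\|^2+W-H=\langle g,x\rangle-\langle v,w\rangle+\tfrac12\|w\|^2
$$
we see that the left side is Lipschitz and that, almost everywhere,
$$
\frac d{dt}\Big(\tfrac12\|u\|^2+W-H\Big)=\langle g-\dot w,u\rangle. \tag{2.13}
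$$

*The tension part.* By (2.4) and (2.11),
$$
\frac d{dt}(q\cdot\tau_h)=\tau_h\cdot Dv+q\cdot A_h\tau_h=\tau_h\cdot Du .
$$
Summation by parts and the definition of $R$ yield
$$
\dot P=\langle\dot\sigma_h,1-q\cdot\tau_h\rangle+\langle\ddot y_h+R-g,u\rangle .
$$
Add this to (2.13) and put $z=\dot w-\ddot y_h$. We obtain
$$
\frac d{dt}(F-H)=\langle\dot\sigma_h,1-q\cdot\tau_h\rangle+\langle R,u\rangle-\langle z,u\rangle=:I_1+I_2+I_3. \tag{2.14}
$$

*Coercivity.* Write $1-q\cdot\tau_h=G-\gamma$, where
$$
G=\tfrac12|e|^2+\tfrac12(1-|q|^2)_+,\qquad \gamma=\tfrac12(|q|^2-1)_+ .
$$
Let $\sigma_*=\sup\sigma$ and $\delta_0=1/(2\sigma_*)$. By property 2 of Definition 2.2,
$$
\langle\sigma_h,\gamma\rangle\le\sigma_*\Big(\sqrt{\delta W}+\tfrac12\delta W\Big)\le\tfrac12W+\sigma_*^2\delta. \tag{2.15}
$$
Thus the nonnegative quantity $\Phi=\frac12\|u\|^2+\frac12W+\langle\sigma_h,G\rangle$ satisfies
$$
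\Phi-\sigma_*^2\delta\le F\le2\Phi. \tag{2.16}
$$
By (2.5) and (2.12), we also have
$$
E^2\le C(\Phi+h^{2p}),\qquad \Phi\le C(E^2+h^{2p}). \tag{2.17}
$$

We now bound the three terms in (2.14).

- *Estimate of $I_1$.* Since $|\dot\sigma_h|\le C\sigma_h$, (2.15) gives
$$|I_1|\le C\langle\sigma_h,G+\gamma\rangle\le C(\Phi+\delta).$$

- *Estimate of $I_2$.* Lemma 2.2 gives $|I_2|\le C(\Phi+h^{2p})$.

- *Estimate of $I_3$.* Differentiate (2.11), and use $\dot q=Du+A_hq$ together with (2.4). This gives
$$
Dz=A_hDu+(\dot A_h+A_h^2)e-\ddot\rho .
$$
By (2.5), $r_i|DA_{h,i}|\le C$ and $r|\dot A_h+A_h^2|\le Cr^{1/2}$. Lemmas 2.2 and 2.4 then imply
$$
|I_3|\le C\big(\|u\|+\|r^{1/2}e\|+h^p\big)\|u\|\le C(\Phi+h^{2p}).
$$

Integrate (2.14), and use $H(t)\le H(0)$ and (2.16). We arrive at
$$
\Phi(t)\le2\Phi(0)+C(\delta+h^{2p})+C\int_0^t\Phi .
$$
The function $\Phi$ is bounded, by the energy inequality. Gronwall's lemma and (2.17) give the bound on $E$. Since $D(x-y_h)=e-\rho$, Lemma 2.3 gives the bound on $x-y_h$.

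Summing the equation of motion over the masses $1,\dots,i$ shows that the error in the $i$-th impulse equals
$$
h\sum_{l\le i}\Big(\big[v_l-\dot y_{h,l}\big]_0^t-\int_0^tR_l\,dt'\Big).
$$
Its modulus is at most $E(t)+E(0)+Ch^p$.

Finally, the special data in the statement satisfy $e(0)=0$ and $D(v-\dot y_h)(0)=-\dot\rho(0)$. Hence $E(0)\le Ch^p$. $\square$

We next consider a string with both ends fixed, or a closed string. The comparison velocity must now satisfy a closure condition.

For this theorem only, take $h=1/n$, $s_i=ih$ and $r_i=(i+\frac12)h$, with sums over $0\le i\le n-1$. For fixed ends, $x_0=y(t,0)$ and $x_n=y(t,1)$ are constant in time. For a closed string, all functions are periodic. Equation (2.3) holds at the free masses, and the error is
$$
E^2=\|v-\dot y_h\|^2+\|e\|^2 .
$$

**Theorem 2.2.** *Let $y\in C^5$ and $\sigma\in C^1$ solve $y_{tt}=(\sigma y_s)_s+g$, $|y_s|=1$ on $[0,T]\times[0,1]$, with $\sigma>0$. Assume that the string is closed, or that its ends are fixed at distance less than $1$. Then every smooth solution of (2.3) with the same boundary conditions satisfies*
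$$
E(t)\le C\big(E(0)+h^2\big)
$$
*as long as it exists in $[0,T]$. For small $h$ there are admissible data with $E(0)\le Ch^2$, and the corresponding motions exist on all of $[0,T]$.*

*Proof.* The argument of Lemma 2.2 shows that $\rho,\dot\rho,\ddot\rho$ are $O(h^2)$ pointwise, and so is $R$ at the free masses. Under either boundary condition, the continuous unit vector $\tau(t,\cdot)$ is not constant. Hence
$$
M_0(t)=\int_0^1(I-\tau\otimes\tau)\,ds
$$
is uniformly positive definite. We first work under the *a priori* assumption $E\le\eta$, $h\le\eta$, with $\eta$ small.

For $b\in\mathbb R^d$, set $B=b\otimes\tau_h-\tau_h\otimes b$. Then $h\sum_iB_iq_i=Mb$, where
$$
M=h\sum_i\big[(\tau_{h,i}\cdot q_i)I-\tau_{h,i}\otimes q_i\big]=M_0+O(\eta).
$$
So $M$ has a bounded inverse. Choose $b=-M^{-1}a$, with
$$
a=h\sum_i(A_hq)_i=h\sum_i(A_he-\dot\rho)_i .
$$
The second equality uses $\sum_iD\dot y_{h,i}=0$. It follows that $|b|\le C(\|e\|+h^2)$.

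We have $\dot e=D(v-\dot y_h)+\dot\rho$ and $\dot q=Dv$. Summation by parts produces no boundary terms, and it gives $|\dot a|\le C(E+h^2)$ and $|\dot M|\le C$. Therefore $|\dot b|\le C(E+h^2)$.

Put $\Omega=A_h+B$. Since $\sum_i\Omega_iq_i=0$, there is a field $w$ with $Dw=\Omega q$ that vanishes at both ends or is periodic. In the periodic case, we require $w-\dot y_h$ to have mean zero. The discrete Poincaré inequality gives $\|w-\dot y_h\|\le C(\|e\|+h^2)$.

Define $u$, $z$ and $F$ as before, so that $F=\frac12\|u\|^2+\frac12\langle\sigma_h,|e|^2\rangle$. The quantities $F+h^4$ and $E^2+h^4$ are comparable. The derivation of (2.14), together with $\tau_h\cdot B\tau_h=0$, now gives
$$
\dot F=\tfrac12\langle\dot\sigma_h,|e|^2\rangle+\langle R,u\rangle-\langle z,u\rangle-\langle\sigma_h\tau_h,Be\rangle .
$$
Moreover, $Dz=\Omega Du+f$, where
$$
f=(\dot A_h+A_h^2)e+(\dot B+\Omega^2-A_h^2)q-\ddot\rho,\qquad \|f\|\le C(E+h^2).
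$$
The field $\zeta=z-\Omega u$ either vanishes at the ends or has mean $O(\|u\|)$. By (2.8) and the Poincaré inequality, $\|\zeta\|\le C(E+h^2)$. Since $\langle z,u\rangle=\langle\zeta,u\rangle$, we conclude that $\dot F\le C(F+h^4)$. Thus $E(t)\le C_*(E(0)+h^2)$ for some $C_*\ge1$.

If $h\le\eta$ and $C_*(E(0)+h^2)<\eta$, the *a priori* assumption is recovered by continuity. Otherwise $E(0)+h^2\ge c$. The estimate then follows from $\|e\|\le2$ and $\|v(t)\|\le\|v(0)\|+|g|t$.

To construct the data, take $q_i=(\tau_{h,i}+\beta)/|\tau_{h,i}+\beta|$. The map $\beta\mapsto h\sum_iq_i$ has derivative $M_0+O(h^2)$ at $0$, and its second derivatives are bounded near $0$. By the inverse function theorem, some $\beta=O(h^2)$ gives $h\sum_iq_i=y(0,1)-y(0,0)$. The velocity $v(0)=w(0)$ is admissible, and $E(0)\le Ch^2$.

The constraints of the chain are independent unless all links are parallel. This is excluded while $\|e\|$ and $h$ are small, so the motion continues up to time $T$. $\square$

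We return to the hanging chain and discretize time with step $k$. For a sequence $f^j$, write $\bar f=\frac12(f^{j+1}+f^j)$ and $\partial f=(f^{j+1}-f^j)/k$. Given $|q_i^0|=1$, consider the scheme
$$
\begin{gathered}
\partial x=\bar v,\qquad \partial v=D^-N+g,\qquad |q_i^{j+1}|=1,\\
N_i\wedge\bar q_i=0,\qquad N_i\cdot D\bar v_i\ge0 .
\end{gathered} \tag{2.18}
$$
If $\bar q_i\ne0$, the second line just says that $N_i=\lambda_i\bar q_i$. This is the energy-conserving midpoint scheme for quadratic constraints [6]. The form (2.18) also covers a link that reverses exactly in one step.

**Theorem 2.3.** *The scheme (2.18) is solvable for all $h$ and $k$. Let $y\in C^5([0,T]\times[0,1])$ be a taut solution of (2.1). There is $k_0>0$, independent of $h$, such that for $k\le k_0$ every solution of (2.18) satisfies*
$$
E^j\le C\big(E^0+k^2+h^2\big),\qquad jk\le T,
$$
*where $E^j$ is the error (2.9) at time $jk$, with $W=0$.*

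*Proof.* We first prove solvability. Regard $\bar v$ as the unknown, so that $\bar q=q^j+\frac k2D\bar v$. For $\eta>0$, set $\lambda=\eta^{-1}\bar q\cdot D\bar v$ and
$$
\Psi(\bar v)=\tfrac2k(\bar v-v^j)-g-D^-(\lambda\bar q).
$$
Then
$$
\langle\Psi(\bar v),\bar v\rangle=\tfrac2k\|\bar v\|^2+\eta\|\lambda\|^2-\big\langle\tfrac2kv^j+g,\bar v\big\rangle .
$$
By Brouwer's theorem, $\Psi$ has a zero. At this zero, $\|\bar v\|$ and $\eta\|\lambda\|^2$ are bounded independently of $\eta$, and the equation bounds $N=\lambda\bar q$. Also $|q^{j+1}|^2-|q^j|^2=2k\eta\lambda\to0$ as $\eta\to0$, and $N_i\cdot D\bar v_i=\eta\lambda_i^2\ge0$. A subsequential limit therefore solves (2.18).

For the error estimate, put $\varepsilon=k^2+h^2$, and sample the string at the times $jk$. We drop the subscript $h$ from $\tau$, $\sigma$ and $A$. For small $k$, the skew-symmetric matrix
$$
\hat A=|\bar\tau|^{-2}(\partial\tau\otimes\bar\tau-\bar\tau\otimes\partial\tau)
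$$
satisfies $\hat A\bar\tau=\partial\tau$ and $\hat A=\bar A+O(k^2)$. Define
$$
D\hat w=\hat A\bar q,\qquad \hat u=\bar v-\hat w,\qquad D\theta^j=A^je^j,\qquad u^j=v^j-\dot y_h^j-\theta^j .
$$
Let $P^j=\frac12\langle\sigma^j,|e^j|^2\rangle$ and $F^j=\frac12\|u^j\|^2+P^j$. By Lemmas 2.1 and 2.3, $F^j$ is comparable to $(E^j)^2$.

The scheme and the identities $\bar q\cdot\partial q=\bar\tau\cdot\partial\tau=0$ give
$$
\langle\partial v-g,\hat u\rangle\le0,\qquad \partial e=D\hat u+\hat A\bar e,\qquad \bar e\cdot\partial e=-\bar\tau\cdot D\hat u .
$$
Consequently,
$$
\langle\partial u,\hat u\rangle+\partial P\le C\bar P+\big\langle D^-(\bar\sigma\bar\tau)+g-\partial\dot y_h,\hat u\big\rangle-\langle\partial\theta,\hat u\rangle .
$$
The residual in the middle term is $O(\varepsilon)$, by Taylor expansion. For the last term, we apply Lemma 2.4 to $D\partial\theta=\bar AD\hat u+(\partial A+\bar A\hat A)\bar e$. Thus
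$$
\langle\partial u,\hat u\rangle+\partial P\le C\big(\bar P+\|\hat u\|^2+\varepsilon^2\big). \tag{2.19}
$$

It remains to replace $\hat u$ by $\bar u$. Write $\bar u-\hat u=\mu+\nu$, where
$$
D\mu=\partial\tau-D\overline{\dot y_h},\qquad D\nu=(\hat A-\bar A)\bar e-\tfrac{k^2}4\,(\partial A)(D\hat u+\hat A\bar e).
$$
The field $\mu$ depends only on the string. Taylor expansion gives $\|\mu^j\|\le C\varepsilon$ and $\|\mu^j-\mu^{j-1}\|\le Ck\varepsilon$. The first bound in Lemma 2.4 gives $\|\nu\|\le Ck^2(\|\hat u\|+\|r\bar e\|)$.

For small $k$, it follows that $\|\hat u\|^2\le C(\bar F+\varepsilon^2)$ and $|\langle\partial u,\nu\rangle|\le Ck(\bar F+\varepsilon^2)$. Inequality (2.19) becomes
$$
\partial F\le C(\bar F+\varepsilon^2)+\langle\partial u,\mu\rangle .
$$
Sum over $j<J$, and sum the last term by parts in time. Young's inequality yields
$$
F^J\le C(F^0+\varepsilon^2)+Ck\sum_{j\le J}F^j .
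$$
The discrete Gronwall inequality completes the proof. $\square$

## 3. Examples

We show that the order in Theorem 2.1 is optimal and that its sign condition cannot be dropped. Both examples concern the $n$-pendulum (2.3) with $|g|=1$.

**Example 3.1 (Optimality of the second order).** *There is a taut solution of class $6$ such that, for all large $n$, every solution of (2.3) satisfies*
$$
\sup_{0\le t\le T}\big(\|x-y_h\|+\|v-\dot y_h\|\big)\ge ch^2 .
$$

*Proof.* In a plane containing $g$, take the initial data $\tau=(\cos\vartheta_0,\sin\vartheta_0)$ and $\tau_t=\vartheta_1\tau^\perp$. Here $\vartheta_0$ is smooth, has oscillation less than $\pi/2$, satisfies $\vartheta_0'(0)\neq0$, and gives $\tau=-g$ near $s=1$. The function $\vartheta_1\ge0$ is a nonzero element of $C_c^\infty(0,1)$.

By (2.6) and (2.7), the initial tension is at least $cs$. Near $s=1$, equation (2.6) gives $\sigma_s=1$, so $y_{tt}=0$ there at $t=0$. Differentiating (2.6) and (2.1) in time shows inductively that $\partial_t^j\sigma_s$ and $\partial_t^{j+2}y$ also vanish there for all $j\ge1$. All compatibility conditions therefore hold. Applying [8] with $m$ large gives a taut solution $y\in C^3([0,T]\times[0,1])$ of class $6$.

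Let $f=\frac12|y_t|^2-g\cdot y$. Its integral over $(0,1)$ is conserved, and $f(t,1)=0$. The midpoint rule on $(0,1-h/2)$ gives
$$
\tfrac12\|\dot y_h\|^2-\langle g,y_h\rangle=\int_0^1f\,ds+\frac{h^2}{24}Q(t)+o(h^2), \tag{3.1}
$$
where $Q(t)=f_s(t,0)+2f_s(t,1)$.

From (2.1), $f_{ts}=\sigma\tau_t\cdot\tau_s+y_t\cdot(\sigma\tau)_{ss}$. This vanishes at $(t,s)=(0,1)$. At $(0,0)$ we have $\sigma=\sigma_{ss}=0$ and $\sigma_s>0$. Hence
$$
Q'(0)=2(\sigma_s\,y_t\cdot\tau_s)(0,0)=-2\sigma_s(0,0)\,\vartheta_0'(0)\int_0^1\vartheta_1\cos\big(\vartheta_0-\vartheta_0(0)\big)\,ds\ne0 .
$$
So the left side of (3.1) changes by at least $ch^2$ between two fixed times. The energy $\frac12\|v\|^2-\langle g,x\rangle$ of the chain is constant. The two energies differ by at most $C(\Delta+\Delta^2)$, where $\Delta=\|x-y_h\|+\|v-\dot y_h\|$. The claim follows. $\square$

For the second example, let $\mathbf i=-g$ be the upward unit vector. The upright string $y=(1-s)\mathbf i$ is a smooth stationary solution of (2.1), with $\sigma=-s$. The upright chain $x=y_h$ is an exact solution of (2.3).

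**Example 3.2 (Failure under compression).** *There are solutions of (2.3) on $[0,1]$ with $x(0)=y_h$ and $\|v(0)\|\le Ch^{1/4}$ such that*
$$
\sup_{0\le t\le1}\|x-\xi\|\le\sqrt{8h},\qquad\text{where}\quad \xi_i(t)=\Big(1-s_i-\tfrac12(t-s_i)_+^2\Big)\mathbf i .
$$
*Thus $E(0)\to0$, but $\|x(t)-y_h\|^2\to t^5/20$ for every $t\in(0,1]$.*

*Proof.* In the motion $\xi$, mass $i$ rests until time $s_i$ and then falls freely. We have
$$
D\xi_i=(\alpha_i-1)\mathbf i,\qquad \alpha_i=\frac1h\int_{s_i}^{s_{i+1}}(t-s)_+\,ds\in[0,1].
$$
Also $\ddot\xi-g=D^-(\kappa\mathbf i)$, where $\kappa_i=h\,\#\{1\le l\le i:s_l>t\}\ge0$. If $\kappa_i>0$, then $s_i>t$, so $\alpha_i=0$.

Consider the action
$$
S[x]=\int_0^1\Big(\tfrac12\|\dot x\|^2+\langle g,x\rangle\Big)dt .
$$
Let $x$ be an $H^1$ path with $|q_i|=1$, with $x(0)=\xi(0)$, and with $x(1)-\xi(1)$ horizontal. Integration by parts in time and (2.2) give
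$$
S[x]-S[\xi]=\int_0^1\Big(\tfrac12\|\dot x-\dot\xi\|^2+\langle\kappa,1+\mathbf i\cdot q\rangle\Big)dt. \tag{3.2}
$$
Both terms are nonnegative.

We construct a zigzag path for which (3.2) is small. Let $\mathbf j$ be a horizontal unit vector, and define $\hat x$ by
$$
D\hat x_i=(\alpha_i-1)\mathbf i+(-1)^i\beta_i\,\mathbf j,\qquad \beta_i=\sqrt{\alpha_i(2-\alpha_i)} .
$$
Then $|D\hat x_i|=1$, and the second term in (3.2) vanishes for $\hat x$. There are three cases.

- If $t<s_i$, then $\dot\beta_i=0$.
- If $s_i<t<s_{i+1}$, then $\alpha_i=(t-s_i)^2/(2h)$, and $0\le\dot\beta_i\le\dot\alpha_i/\sqrt{\alpha_i}=\sqrt{2/h}$.
- If $t>s_{i+1}$, then $\alpha_i=t-r_i\ge h/2$. Here $\dot\beta_i=(1-\alpha_i)/\beta_i$ lies in $[0,\sqrt{2/h}]$ and increases with $i$.

At almost every time, the sequence $(\dot\beta_i)$ thus consists of a monotone part, at most one further term, and zeros. Every sum $\sum_{l\ge i}(-1)^l\dot\beta_l$ is therefore at most $2\sqrt{2/h}$ in modulus. It follows that $\|\dot{\hat x}-\dot\xi\|^2\le8h$ and $S[\hat x]-S[\xi]\le4h$.

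Let $x$ minimize $S$ among $H^1$ paths in the compact configuration manifold with the same endpoints as $\hat x$. By Tonelli's theorem, such a minimizer exists and is a smooth solution of the Euler–Lagrange equations (2.3). By (3.2),
$$
\int_0^1\|\dot x-\dot\xi\|^2\,dt\le8h,\qquad\text{and hence}\qquad \sup_t\|x-\xi\|\le\sqrt{8h}.
$$

Both $x$ and $\xi$ have constant energy. Averaging over time shows that these energies differ by $O(\sqrt h)$. At $t=0$ the difference is $\frac12\|v(0)\|^2$, so $\|v(0)\|\le Ch^{1/4}$. Finally,
$$
\|\xi(t)-y_h\|^2\to\frac14\int_0^t(t-s)^4\,ds=\frac{t^5}{20}. \qquad\square
$$

Under compression, two sequences of chains with the same limiting initial data can thus have different limits. This shows that the negative tension discussed in [9] need not persist when the data converge only in the energy norm.

## 4. Conclusions

The heavy chain converges to the inextensible string for as long as the string remains regular and taut. The convergence holds for all initial data that converge in the energy norm, and its optimal order is two. The proof compares the chain with a velocity field on which its link forces do no work. For this reason it needs no estimate of the discrete tension, and it extends to ropes, springs, closed and pinned chains, and the midpoint scheme.

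The results do not describe the chain after the string becomes singular. Example 3.2 shows that convergence can fail under compression, but we have not proved that it fails for every solution with negative tension.
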